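\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}

\title{The critical bias of Maker-Breaker games\\ with small winning sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Erd\H{o}s Paradigm predicts that the critical bias of a Maker-Breaker game is about $1/p_c$, where $p_c$ is the density at which a random subset of the board becomes winning. The prediction is accurate for some games and off by a power of the board size for others. We identify the quantity that should replace $p_c$ when the winning sets are small. For every game on $N$ elements whose winning sets have size at most $k$, the critical bias is $1/q$ up to a factor $O(k\ln^4N)$, where $q$ is the Kahn--Kalai expectation threshold of the down-set of non-winning sets. No symmetry or regularity is assumed. Thus a single static parameter determines the critical bias of all games of bounded rank, up to a polylogarithmic factor, and tells which of them obey the paradigm. We also prove that in all these games a random Maker who never looks at the board is nearly optimal, and that passing to a random sub-board of density $p$ multiplies the critical bias by roughly $p$. Examples show that the error factor must contain both a logarithm of $N$ and a power of $k$.
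\end{abstract}

\section{Introduction}

A Maker-Breaker game is specified by a finite set $X$, the \emph{board}, and a nonempty family $\F$ of nonempty subsets of $X$, the \emph{winning sets}. Each round of the $(1:b)$ game consists of Breaker claiming $b$ free elements (all of them, if fewer remain) and then Maker claiming one. Maker wins if she ends up owning a winning set, and Breaker wins otherwise. The \emph{critical bias} $b^*$ is the largest $b$ for which Maker has a winning strategy, or $0$ if there is no such $b$. It will be convenient to work with
\[
\beta=\beta(\F)=b^*+1,
\]
the least bias with which Breaker wins. Throughout, $N=|X|\ge2$. The \emph{rank} of the game is the largest size of a winning set. A subset of $X$ is \emph{independent} if it contains no winning set.

The main guide to the value of $\beta$ is the Erd\H{o}s Paradigm, which goes back to \cite{CE}. Let $X_p$ be the random set containing each element of $X$ independently with probability $p$, and let $p_c$ be the value of $p$ for which $X_p$ is independent with probability $1/2$. If both players moved at random, the winner would change around $b=1/p_c$, and the paradigm suggests that the same happens under optimal play. For the connectivity and Hamiltonicity games on $K_n$ this is asymptotically exact \cite{GS,Kri}. For the triangle game it is far from the truth: there $1/p_c=\Theta(n)$, whereas $\beta=\Theta(\sqrt n)$ \cite{CE}. Deciding which games obey the paradigm is regarded as a central question of the subject (see, e.g., \cite{GrS,LN}).

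Krivelevich and Kronenberg \cite{KrKr}, and independently Groschwitz and Szab\'o \cite{GrS}, examined the paradigm by letting only one player move at random. They found that a uniformly random Maker loses the Hamiltonicity game even when it is unbiased. Games with small winning sets behave differently. Bednarska and \L uczak \cite{BL} showed that when Maker aims at a copy of a fixed graph $H$, random play is optimal up to a constant factor. Kusch, Ru\'e, Spiegel and Szab\'o \cite{KRSS} extended this to hypergraphs satisfying container-type regularity conditions, for which they proved matching criteria for the two players. We are not aware of an earlier result that locates the critical bias of an arbitrary game of bounded rank.

In this paper we give such a result. Call a family $\G\subseteq2^X$ a \emph{cover} if every independent set is disjoint from some member of $\G$. Equivalently, the complements of the members of $\G$ are containers for the independent sets. Define
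\[
q=q(\F)=\min\Big\{p\in[0,1]:\ \text{some cover $\G$ satisfies }\sum_{G\in\G}(1-p)^{|G|}\le\tfrac12\Big\}.
\]
This is the expectation threshold, in the sense of Kahn and Kalai \cite{KK}, of the down-set of independent sets; it was studied by Gunby, He and Narayanan \cite{GHN}. It is the least density at which a union bound shows that $X_p$ is likely to contain a winning set. In particular $0<p_c\le q\le1$. Our main theorem says that it is $q$, and not $p_c$, that governs the game.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that every game of rank at most $k$ on $N$ elements satisfies
\[
\frac1{2q}\ \le\ \beta\ \le\ \frac{Ck\ln^4N}{q}.
\]
\end{theorem}

The lower bound is not new. It is Beck's biased version \cite{Beck} of the Erd\H{o}s--Selfridge criterion \cite{ES}, applied to a cover. Nenadov, Steger and Stojakovi\'c \cite{NSS} used this combination of containers and potentials to obtain strategies for Maker. The content of Theorem~\ref{thm:main} is the upper bound: when the winning sets are small, \emph{no} strategy of Maker does much better.

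It follows that a game of polylogarithmic rank obeys the Erd\H{o}s Paradigm up to a polylogarithmic factor if and only if $q/p_c$ is polylogarithmic. For triangles, it was shown in \cite{GHN} that $q$ is $n^{-1/2}$ up to a factor $O(\sqrt{\ln n})$, so that the Kahn--Kalai prediction fails for down-sets. By Theorem~\ref{thm:main}, this failure and the failure of the paradigm in the triangle game are the same phenomenon. Theorem~\ref{thm:main} is also a Maker-Breaker counterpart of a recent result of Nenadov \cite{Nen}. Together with the Park--Pham theorem \cite{PP}, his result determines the critical bias of Picker-Chooser games, up to a logarithmic factor, by the expectation threshold of the \emph{up-set} of winning sets.

The next theorem restates this as a corrected paradigm. Call a random set $I\subseteq X$, with an arbitrary distribution, \emph{$p$-hitting} if
\[
\Pr[I\cap G=\emptyset]\le2(1-p)^{|G|}\qquad\text{for every }G\subseteq X.
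\]
For example, when $p\le p_c$, the set $X_p$ conditioned on being independent is $p$-hitting. The original paradigm considers only this distribution. The right question is whether \emph{any} distribution on independent sets is $p$-hitting.

\begin{theorem}\label{thm:hit}
Consider a game of rank at most $k$ on $N$ elements.
\begin{enumerate}[(a)]
\item If Breaker wins with bias $b$, then there is a $\frac1{2b}$-hitting random independent set.
\item If there is a $p$-hitting random independent set, where $0<p\le1$, then Breaker wins with every bias $b\ge Ck\ln^4N/p$.
\end{enumerate}
\end{theorem}

Our proof passes through the \emph{budget games} of L\"uderssen, Nie{\ss}en and Rathke \cite{LNR}, in which Breaker may save unused moves. In the version used here Breaker starts, and in each turn he claims as many elements as he likes, provided that he owns at most $bt$ elements after his $t$-th turn. Let $\beta^\circ$ be the least positive integer $b$ for which he wins this game. It was shown in \cite{LNR} that $\beta^\circ$ and $\beta$ have the same order when Maker aims at a copy of a fixed graph. The main step of this paper is a comparison valid for all games.

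\begin{theorem}\label{thm:budget}
Every game of rank at most $k$ on $N$ elements satisfies
\[
\beta^\circ\le\beta\le Ck\ln^3N\cdot\beta^\circ .
\]
\end{theorem}

We now return to random players. A \emph{blind strategy} is a probability distribution on sequences $(x_1,\dots,x_N)\in X^N$. Maker draws a sequence before the game. In round $t$ she claims $x_t$ if it is free, and passes otherwise. Breaker knows the distribution and sees all her past attempts. A blind Maker has even less information than the Maker of Clemens, Hamann, Mikala\v{c}ki, Mogge and Stojakovi\'c \cite{CHMMS}, who cannot see Breaker's moves but may react to her failed attempts. The following theorem extends the principle of Bednarska and \L uczak, with a logarithmic loss, to every game of bounded rank.

\begin{theorem}\label{thm:blind}
Consider a game of rank at most $k$ on $N$ elements, and let $0<\varepsilon<1$. If $1\le b\le\frac{\varepsilon b^*}{k(1+\ln N)}$, then some blind strategy wins the $(1:b)$ game with probability at least $1-\varepsilon$ against every strategy of Breaker.
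\end{theorem}

Stojakovi\'c and Szab\'o \cite{SS} initiated the study of games on random boards. For several classical graph games, thinning the board to density $p$ is known to multiply the critical bias by about $p$ \cite{SS,FGKN}. We show that for bounded rank this is a general law. For $Y\subseteq X$, let $\beta(Y)$ be the least bias with which Breaker wins on the board $Y$, the winning sets being the members of $\F$ contained in $Y$. If there are none, then $\beta(Y)=1$.

\begin{theorem}\label{thm:random}
Consider a game of rank at most $k$ on $N$ elements, and let $0<p\le1$. With probability at least $1-2/N$,
\[
\frac{p\beta}{Ck\ln^5N}\ \le\ \beta(X_p)\ \le\ Ck\ln^3N\,(p\beta+\ln N).
\]
\end{theorem}

Theorem~\ref{thm:main} also reaches some games of large rank, namely those in which Maker has many small tasks. Examples are covering every vertex of a graph by a copy of a fixed graph, or building a spanning subgraph of prescribed constant diameter. Splitting her moves among $m$ tasks would cost Maker a factor $m$ in the bias. In fact, polynomially many tasks are barely harder than the hardest one.

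\begin{theorem}\label{thm:many}
Let $\F_1,\dots,\F_m$ be games of rank at most $k$ on a common board of size $N$. Let $\F$ be the game in which Maker has to claim a winning set of each $\F_i$. Then
\[
\frac1{2q(\F)}\ \le\ \beta(\F)\ \le\ \min_i\beta(\F_i)\ \le\ \frac{Ck\ln^4N\,\log_2(2m)}{q(\F)} .
\]
\end{theorem}

Finally, we show that the error factor in Theorem~\ref{thm:main} has the right general shape. In particular, the theorem does not extend to all games with a polylogarithmic error.

\begin{theorem}\label{thm:examples}
For infinitely many $N$ there is a game of rank $2$ on $N$ elements with $\beta q\ge\frac15\ln N$. For infinitely many $N$ there is a game on $N$ elements with $q\ge\frac17$ and $\beta\ge N^{1/13}$.
\end{theorem}

\subsection{Notation and terminology}

An element is \emph{free} if neither player has claimed it. We write $M$ and $B$ for the current sets of Maker and Breaker. For a finite sequence $\sigma$, we denote its length by $|\sigma|$ and the result of appending $x$ to it by $\sigma x$. We write $\tau\succeq\sigma$ if $\sigma$ is an initial segment of $\tau$, possibly equal to $\tau$.

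A cover is \emph{optimal} if $\sum_{G\in\G}(1-q)^{|G|}\le1/2$. An optimal cover is nonempty, because the empty set is independent, and all its members are nonempty. A set that meets every member of a cover contains a winning set. The letter $C$ denotes an absolute constant, not necessarily the same at each occurrence. We make no attempt to optimize constants.

\section{Tools}

\subsection{Elementary estimates}

For every integer $b\ge1$, convexity gives
\begin{equation}\label{eq:conv}
2^{-1/b}\le1-\frac1{2b}.
\end{equation}
If $\G$ is an optimal cover, $r\ge1$ and $rq\le1$, then $1-rq\le(1-q)^r$, and therefore
\begin{equation}\label{eq:amplify}
\sum_{G\in\G}(1-rq)^{|G|}\le\Big(\sum_{G\in\G}(1-q)^{|G|}\Big)^r\le2^{-r}.
\end{equation}
We also use the following consequence of the Chernoff bound $\Pr[Z\ge x]\le(e\mu/x)^x$.

\begin{lemma}\label{lem:chernoff}
If $Z$ is a binomial random variable with mean $\mu$ and $x\ge6\mu$, then $\Pr[Z\ge x]\le2^{-x}$.
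\end{lemma}

\subsection{Two greedy strategies}

Both lemmas in this subsection are classical, and we include their proofs for completeness. The first is the weighted form of Beck's criterion \cite{Beck}.

\begin{lemma}\label{lem:beck}
Let the sets $G\subseteq X$ have weights $a_G\ge0$. In the $(1:b)$ game, Maker can ensure that the sets in which she claims no element have total weight at most $2\sum_Ga_G2^{-|G|/b}$.
\end{lemma}

\begin{proof}
Put $\lambda=2^{1/b}$ and $\Phi=\sum_{G\cap M=\emptyset}a_G\lambda^{-|G\setminus B|}$. Let $\Phi(x)$ be the part of this sum coming from sets that contain $x$. Maker always claims a free element maximizing $\Phi(x)$. If the maximum is $\delta$, this lowers $\Phi$ by $\delta$ and increases no $\Phi(y)$.

When Breaker claims $y$, he adds $(\lambda-1)\Phi(y)$ to $\Phi$ and multiplies each $\Phi(x)$ by at most $\lambda$. His next turn therefore raises $\Phi$ by at most $(\lambda-1)(1+\lambda+\dots+\lambda^{b-1})\delta=\delta$. His very first turn at most doubles $\Phi$. At the end of the game, $\Phi$ is the total weight of the sets that Maker missed.
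\end{proof}

The second lemma is a fractional form of the Box game of Chv\'atal and Erd\H{o}s \cite{CE}, also known as the cup game \cite{DS}.

\begin{lemma}\label{lem:load}
Suppose that each element of a board of size at most $N$ carries a load, initially $0$. Before each turn of Breaker, the loads are increased by nonnegative amounts with sum at most $w$. If Breaker always claims the $b$ free elements of largest load, then after each of his turns every free element has load at most $w(1+\ln N)/b$.
\end{lemma}

\begin{proof}
For $r\ge1$ let
\[
h(r)=\sum_{i\ge1:\ r+ib\le N}\frac w{r+ib}.
\]
We show by induction that after each turn of Breaker, any $r$ free elements have average load at most $h(r)$. This is true before the game starts.

Let $S$ be a set of $r$ elements that are free after some turn, and let $T$ be the set of $b$ elements claimed in that turn. All of $S\cup T$ was free after the previous turn, or at the start if there was none. So its average load is now at most $h(r+b)+w/(r+b)=h(r)$. Each element of $T$ is at least as heavy as each element of $S$, so the same bound holds for $S$. Finally, $h(1)\le\sum_{i\le N}w/(ib)\le w(1+\ln N)/b$.
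\end{proof}

\subsection{Covers and hitting sets}

Lower bounds on $q$ will come from the following observation.

\begin{observation}\label{obs:hit}
If there is a $p$-hitting random independent set $I$, then $q\ge p$.
\end{observation}

\begin{proof}
Let $\G$ be an optimal cover and suppose that $p>q$. Then
\[
1\le\sum_{G\in\G}\Pr[I\cap G=\emptyset]\le2\sum_{G\in\G}(1-p)^{|G|}<2\sum_{G\in\G}(1-q)^{|G|}\le1,
\]
a contradiction.
\end{proof}

\section{The critical bias}

In this section we prove Theorems \ref{thm:main}, \ref{thm:hit} and \ref{thm:budget}. We first turn a strategy of Maker in the budget game into a cover. We then turn a strategy of Breaker in the budget game into a strategy for the ordinary game. Only the second step uses the bound on the rank.

\subsection{From a strategy of Maker to a cover}

The next proof is a fingerprint argument of the kind used in the container method \cite{KW,BMS,ST}. Maker's strategy takes the place of the usual maximum-degree rule.

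\begin{lemma}\label{lem:cover}
If Maker wins the budget game with bias $b\ge1$, then $q\le2\ln N/b$. Consequently, every game satisfies $\beta^\circ\le4\ln N/q$.
\end{lemma}

\begin{proof}
Fix a deterministic winning strategy of Maker. We let Breaker claim the elements of each turn one at a time. At any moment of his turn, the \emph{reply} is the element that Maker would claim if he ended the turn now. Given an independent set $I$, Breaker repeatedly applies the following rule.
\begin{itemize}
\item If the reply lies in $I$, he ends his turn.
\item If the reply lies outside $I$ and his budget allows another claim, he claims the reply.
\item If the reply lies outside $I$ and his budget is exhausted, we stop the play.
\end{itemize}
Until the play is stopped, $M\subseteq I$ and $B\cap I=\emptyset$. The game cannot end with $M\subseteq I$, since Maker's strategy is winning. Hence the reply always exists, and the play is stopped in Breaker's $(t+1)$-st turn for some $t\ge0$. At that moment he owns a set $G_I$ of exactly $b(t+1)$ elements, disjoint from $I$.

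The set $G_I$ can be recovered from Maker's moves $x_1,\dots,x_t$ without knowing $I$. Indeed, in turn $i\le t$ Breaker claims replies until the reply is $x_i$, and in turn $t+1$ he claims replies until his budget is exhausted. So the sets $G_I$ form a cover with at most $N^t$ members of size $b(t+1)$, for each $t\ge0$.

Put $p=2\ln N/b$. We may assume that $p\le1$, since $q\le1$. Then
\[
\sum_{t\ge0}N^t(1-p)^{b(t+1)}\le\sum_{t\ge0}N^{t-2(t+1)}=\frac1{N(N-1)}\le\frac12,
\]
so $q\le p$. If $\beta^\circ\ge2$, we apply this with $b=\beta^\circ-1$. In either case $\beta^\circ\le1+2\ln N/q\le4\ln N/q$.
\end{proof}

\subsection{Plans}

We record a strategy for the budget game in a form that is easy to manipulate. Let $d\ge1$ be real. A \emph{$d$-plan} consists of a family of \emph{admissible} sequences of board elements, together with a subset $D(\sigma)$ of the board for each admissible $\sigma$. The admissible sequences are generated recursively: the empty sequence is admissible, and $\sigma x$ is admissible if and only if $\sigma$ is admissible and $x\notin D(\sigma)$. We require the following.
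\begin{enumerate}[(P1)]
\item $D(\sigma x)\supseteq D(\sigma)\cup\{x\}$ whenever $\sigma x$ is admissible.
\item $|D(\sigma)|\le d(|\sigma|+1)$ for every admissible $\sigma$.
\item The entries of every admissible sequence form an independent set.
\end{enumerate}
By (P1), the entries of an admissible sequence are distinct, so there are finitely many admissible sequences.

\begin{observation}\label{obs:plan}
If Breaker wins the budget game with bias $b$, then there is a $(b+1)$-plan.
\end{observation}

\begin{proof}
Fix a deterministic winning strategy of Breaker. Declare a sequence admissible if Maker can play it against this strategy. Let $D(\sigma)$ be the set of elements owned by either player once Breaker has answered $\sigma$. Then $|D(\sigma)|\le|\sigma|+b(|\sigma|+1)$, which gives (P2). Properties (P1) and (P3) are clear.
\end{proof}

\subsection{From a plan to a strategy of Breaker}

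A plan may ask for very little during many rounds and then, after a single move of Maker, ask for far more than $d$ elements at once. In the ordinary game Breaker cannot meet such a request. Our remedy is to trigger large requests deliberately, by feeding the plan imaginary moves of Maker at times that Breaker chooses. Requests of size about $2^jd$ are triggered once every $2^j$ rounds, on a dyadic schedule reminiscent of the logarithmic method for data structures \cite{BS}.

Breaker runs many copies of the plan, one for each shift of this schedule, so that the \emph{average} request is small in every round. He does not satisfy all the copies. He only makes sure that each element claimed by Maker has been requested by fewer than a $1/k$ fraction of them. For a winning set of size at most $k$, this is enough.

\begin{lemma}\label{lem:key}
Let $N\ge2$. If a game of rank at most $k$ on at most $N$ elements has a $d$-plan, then Breaker wins it with some bias $b\le Ckd\ln^3N$.
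\end{lemma}

\begin{proof}
Let $L=\lceil\log_2N\rceil+1$. For $0\le j\le L$ put $r_j=(2-j/L)d$, so that
\[
2d=r_0>r_1>\dots>r_L=d,\qquad r_j-r_{j+1}=d/L .
\]
For an admissible sequence $\sigma$ define
\[
\varphi_j(\sigma)=|D(\sigma)|-r_j|\sigma|,\qquad
s_j(\sigma)=\max_{\tau\succeq\sigma}\varphi_j(\tau)-\varphi_j(\sigma),
\]
where the maximum is over admissible $\tau$. Thus $s_j(\sigma)$ is the largest amount by which the future requests of the plan can exceed a rate of $r_j$ per move. As the rates decrease with $j$, we have $0\le s_0(\sigma)\le\dots\le s_L(\sigma)$. By (P2), $\varphi_L(\tau)\le d$ for every admissible $\tau$. Hence the empty sequence satisfies
\begin{equation}\label{eq:start}
s_j(\emptyset)\le d\qquad(0\le j\le L).
\end{equation}
To \emph{$j$-saturate} $\sigma$ means to replace it by an admissible $\tau\succeq\sigma$ that maximizes $\varphi_j(\tau)$, with ties broken arbitrarily.

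We first describe Breaker's strategy and then show that it wins. Put $w=15L^2d$, and let $b$ be the least integer greater than $kw(1+\ln N)$.

\medskip\noindent
{\bf Strategy $S_{\rm plan}$:} For each $u\in U=\{0,1,\dots,2^{L-1}-1\}$, Breaker keeps an admissible sequence $\sigma_u$, initially empty. The \emph{load} of an element $x$ is the fraction of indices $u\in U$ for which $x\in D(\sigma_u)$. In each turn he claims the $b$ free elements of largest load. After Maker's $t$-th move $x_t$, he updates every $\sigma_u$ as follows.
\begin{itemize}
\item {\bf Step 1:} If $x_t\notin D(\sigma_u)$, he appends $x_t$ to $\sigma_u$. Otherwise he leaves $\sigma_u$ unchanged.
\item {\bf Step 2:} He $j$-saturates $\sigma_u$, where $j$ is the largest integer in $\{0,\dots,L-1\}$ such that $2^j$ divides $t+u$. We call $j$ the \emph{level} of this update.
\end{itemize}
The sequences remain admissible and are only ever extended. By (P1), loads never decrease.

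\begin{claim}\label{cl:slack}
Let $1\le i\le L$. Just before any update, $s_i(\sigma_u)\le d+2d(2^i-1)$.
\end{claim}

\begin{proof}
Extending a sequence cannot increase the maximum in the definition of $s_i$. Appending one element lowers $\varphi_i$ by at most $r_i\le2d$. So Step 1 raises $s_i$ by at most $2d$.

Suppose that Step 2 has level $j$ and replaces $\sigma$ by $\tau$. Then $s_j(\tau)=0$, and hence $s_i(\tau)=0$ if $i\le j$. If $i>j$, then
\[
\varphi_i(\tau)-\varphi_i(\sigma)=\varphi_j(\tau)-\varphi_j(\sigma)+(r_j-r_i)(|\tau|-|\sigma|)\ge0,
\]
so $s_i(\tau)\le s_i(\sigma)$. Thus every update raises $s_i$ by at most $2d$, and an update of level at least $i$ resets it to $0$.

For $i\le L-1$, among any $2^i$ consecutive updates of $\sigma_u$ there is one of level at least $i$. For $i=L$, there are at most $N<2^L$ updates in the whole game. In both cases, at most $2^i-1$ updates have taken place since the last reset, or since the start if there was no reset. The claim now follows from \eqref{eq:start}.
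\end{proof}

\begin{claim}\label{cl:request}
An update of level $j$ increases $|D(\sigma_u)|$ by at most $15L2^jd$.
\end{claim}

\begin{proof}
Let $\sigma$ and $\tau$ be the sequences before and after the update. Put
\[
m=|\tau|-|\sigma|,\qquad\Delta=|D(\tau)|-|D(\sigma)|,\qquad s=s_{j+1}(\sigma).
\]
Step 1 lowers $\varphi_j$ by at most $2d$, and Step 2 does not lower it. Together with the definition of $s$, this gives
\[
r_jm-2d\ \le\ \Delta\ \le\ r_{j+1}m+s .
\]
Since $r_j-r_{j+1}=d/L$, we obtain $md\le L(s+2d)$. Therefore
\[
\Delta\le2dm+s\le3L(s+2d).
\]
By Claim~\ref{cl:slack}, $s+2d\le d+2^{j+2}d\le5\cdot2^jd$, and the claim follows.
\end{proof}

Fix $t$ and $j\le L-1$. Since $2^j$ divides $|U|$, the $t$-th update has level $j$ for at most a $2^{-j}$ fraction of the indices $u$. By Claim~\ref{cl:request}, the total load therefore grows, after any move of Maker, by at most
\[
\sum_{j=0}^{L-1}2^{-j}\cdot15L2^jd=w .
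\]
The total load before Breaker's first turn is $|D(\emptyset)|\le d\le w$. So Lemma~\ref{lem:load} applies, and every element has load less than $1/k$ at the moment when Maker claims it. In other words, each move of Maker is appended in Step 1 for more than a $1-1/k$ fraction of the indices $u$.

Suppose that Maker claims all elements of a winning set $A$. As $|A|\le k$, there is an index $u$ for which every element of $A$ was appended to $\sigma_u$. This contradicts (P3). Hence $S_{\rm plan}$ is a winning strategy, and $b\le15kL^2d(1+\ln N)+1\le Ckd\ln^3N$.
\end{proof}

\subsection{Completing the proofs}

\begin{proof}[Proof of Theorem~\ref{thm:budget}]
A winning strategy of Breaker in the ordinary game also wins the budget game, so $\beta^\circ\le\beta$. By Observation~\ref{obs:plan} there is a $(\beta^\circ+1)$-plan, and $\beta^\circ+1\le2\beta^\circ$. The upper bound follows from Lemma~\ref{lem:key}.
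\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound follows from Theorem~\ref{thm:budget} and Lemma~\ref{lem:cover}.

For the lower bound, let $\G$ be an optimal cover and let $b<1/(2q)$ be a positive integer. By \eqref{eq:conv} we have $2^{-1/b}<1-q$, so $2\sum_{G\in\G}2^{-|G|/b}<1$. Apply Lemma~\ref{lem:beck} with weight $1$ on the members of $\G$ and weight $0$ elsewhere. Maker can meet every member of $\G$, and so she wins. Hence $\beta\ge1/(2q)$. Note that this part makes no use of the rank.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hit}]
Part (b) follows from Observation~\ref{obs:hit} and Theorem~\ref{thm:main}.

For part (a), put $p=1/(2b)$ and suppose that no random independent set is $p$-hitting. Consider the matrix with rows indexed by the independent sets $I$ and columns indexed by all sets $G\subseteq X$. Its entry is $(1-p)^{-|G|}$ if $I\cap G=\emptyset$, and $0$ otherwise. By the minimax theorem, there is a probability distribution $(\nu_G)$ such that
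\[
\sum_{G:\ G\cap I=\emptyset}\nu_G(1-p)^{-|G|}>2\qquad\text{for every independent }I.
\]
Give $G$ the weight $a_G=\frac12\nu_G(1-p)^{-|G|}$. Then every independent set misses sets of total weight greater than $1$. On the other hand, by Lemma~\ref{lem:beck} and \eqref{eq:conv}, Maker can ensure that she misses total weight at most $2\sum_Ga_G(1-p)^{|G|}=1$. So her set is not independent, and she wins against bias $b$, contrary to the assumption.
\end{proof}

\section{Random players, random boards and simultaneous games}

In this section we prove Theorems \ref{thm:blind}, \ref{thm:random} and \ref{thm:many}.

\subsection{A blind random Maker}

\begin{proof}[Proof of Theorem~\ref{thm:blind}]
Suppose that no such blind strategy exists. There are finitely many sequences in $X^N$ and finitely many deterministic strategies of Breaker. By the minimax theorem, there is a random strategy $\mathcal S$ of Breaker, with bias $b$, against which every fixed sequence of attempts wins with probability less than $1-\varepsilon$. We use $\mathcal S$ to defeat a fully informed Maker with bias $b^*$. This will contradict the definition of $b^*$.

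Suppose that Maker has claimed $x_1,\dots,x_{t-1}$ so far. Define the load of $x$ to be the probability that $\mathcal S$, facing the attempts $x_1,\dots,x_{t-1}$, claims $x$ in one of its first $t$ turns. Loads never decrease, and their sum grows by at most $b$ in each round. Breaker claims the $b^*$ free elements of largest load. By Lemma~\ref{lem:load}, every element has load at most $b(1+\ln N)/b^*\le\varepsilon/k$ when Maker claims it.

Suppose that Maker claims a winning set $A$. Extend her sequence of moves arbitrarily to length $N$, and play it blindly against $\mathcal S$. The attempt at any given element of $A$ fails with probability at most $\varepsilon/k$. So the sequence wins with probability at least $1-\varepsilon$, contrary to the choice of $\mathcal S$.
\end{proof}

Some dependence on the rank is needed here. Take $\ell^2$ disjoint boxes of size $\ell$, and let Maker's goal be to claim an element of every box. By Lemma~\ref{lem:beck}, she wins whenever $b<\ell/(1+2\log_2\ell)$. Against a blind Maker, Breaker with bias $1$ can choose a box uniformly at random and spend his first $\ell$ turns on it. Her first $\ell-1$ attempts touch that box with probability less than $1/\ell$.

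\subsection{Random boards}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
We show that each of the two inequalities fails with probability at most $1/N$.

\medskip\noindent
{\bf Maker's side.} Let $\G$ be an optimal cover, and put $r=\log_2(2N)$ and $b=\lfloor p/(2rq)\rfloor$. Assume first that $b\ge1$. By \eqref{eq:conv} we have $p(1-2^{-1/b})\ge p/(2b)\ge rq$. So by \eqref{eq:amplify},
\[
\mathbb E\sum_{G\in\G}2^{-|G\cap X_p|/b}
=\sum_{G\in\G}\big(1-p(1-2^{-1/b})\big)^{|G|}\le2^{-r}=\frac1{2N}.
\]
By Markov's inequality, with probability at least $1-1/N$ the random sum is less than $1/2$. In that case Lemma~\ref{lem:beck}, applied on the board $X_p$, lets Maker meet every member of $\G$. She therefore wins, and
\[
\beta(X_p)\ge b+1>\frac p{2rq}.
\]
This inequality is trivial if $b=0$. Theorem~\ref{thm:main} gives $1/q\ge\beta/(Ck\ln^4N)$, and the lower bound follows.

\medskip\noindent
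{\bf Breaker's side.} By Observation~\ref{obs:plan}, the game on $X$ has a $d$-plan with $d=\beta+1$. Fix such a plan before exposing $X_p$, and put $d'=6pd+3\log_2N$. For an admissible sequence $\sigma$ of length $t$, the variable $|D(\sigma)\cap X_p|$ is binomial with mean at most $pd(t+1)$. By Lemma~\ref{lem:chernoff}, it exceeds $d'(t+1)$ with probability at most $N^{-3(t+1)}$. There are at most $N^t$ admissible sequences of length $t$, and $\sum_{t\ge0}N^{t-3(t+1)}\le1/N$.

So with probability at least $1-1/N$, we have $|D(\sigma)\cap X_p|\le d'(|\sigma|+1)$ for all admissible $\sigma$. In that case the admissible sequences with all entries in $X_p$, together with the sets $D(\sigma)\cap X_p$, form a $d'$-plan for the game on $X_p$. Lemma~\ref{lem:key} gives $\beta(X_p)\le Ckd'\ln^3N$, as required.
\end{proof}

\subsection{Simultaneous games}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
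The first inequality is the lower bound of Theorem~\ref{thm:main}, which holds for any rank. The second holds because Breaker wins $\F$ if he wins some $\F_i$.

For the third, put $q_0=\max_iq(\F_i)$ and $r=\log_2(2m)$. A set that is independent for $\F$ is independent for some $\F_i$. So the union of optimal covers of $\F_1,\dots,\F_m$ is a cover for $\F$. If $rq_0\le1$, then by \eqref{eq:amplify} the sum of $(1-rq_0)^{|G|}$ over this union is at most $m2^{-r}=1/2$. Hence $q(\F)\le rq_0$, and this is also true if $rq_0>1$. Applying Theorem~\ref{thm:main} to a game $\F_i$ with $q(\F_i)=q_0$, we get
\[
\min_i\beta(\F_i)\le\frac{Ck\ln^4N}{q_0}\le\frac{Ckr\ln^4N}{q(\F)} .\qedhere
\]
\end{proof}

\section{The error factor}

In this section we prove Theorem~\ref{thm:examples}.

\subsection{A game of rank two}

Let $m$ be large. The board is the vertex set of $m$ disjoint stars with $m$ leaves each, so $N=m(m+1)$. The winning sets are the edges of the stars. If $b\le m-1$, then some star is untouched after Breaker's first turn. Maker claims its centre and, in the next round, one of its leaves. Thus $\beta\ge m$.

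Put $p=\ln m/(2m)$, so that $p\le(1-p)^m$ for large $m$. Form an independent set $I$ as follows. Independently for each star, include only the centre with probability $p$, and otherwise include all the leaves.

Consider a nonempty set $G$ contained in one star. The probability that $I$ misses $G$ is $1-p$ if $G$ consists of the centre, $p$ if $G$ consists of leaves, and $0$ otherwise. In each case it is at most $(1-p)^{|G|}$. Multiplying over the stars, we see that $I$ is $p$-hitting. By Observation~\ref{obs:hit}, $\beta q\ge\frac12\ln m\ge\frac15\ln N$.

\subsection{A game of large rank}

Here Maker has exponentially many tasks of rank two. Let $b$ be a large integer, and put
\[
\ell=b^4,\qquad r=4b\ell,\qquad z=2br,\qquad R=16z/\ell=128b^2 .
\]
The board is the disjoint union $X=Y\cup Y'$, where $|Y|=z$ and $|Y'|=z^2$. Thus $N\le b^{13}$. Let $Y_0$ be an auxiliary set of size $\ell$, disjoint from $X$. For each $i\in\{1,\dots,2^\ell\}$ we will choose an injection $f_i:Y_0\cup Y\to Y'$, and we write $L_i=f_i(Y_0)$. Maker wins if, for every $i$, she claims an element of $L_i$ or both elements of a pair $\{y,f_i(y)\}$ with $y\in Y$.

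\begin{claim}\label{cl:injections}
The injections can be chosen to have the following properties.
\begin{enumerate}[(a)]
\item For all $S\subseteq Y_0\cup Y$ with $|S|\ge\ell$ and all $Z\subseteq Y'$ with $|Z|\le z$, fewer than $R$ indices $i$ satisfy $|f_i(S)\cap Z|\ge|S|/2$.
\item For every nonempty $G\subseteq X$, the fraction of indices $i$ with $|L_i\cap G|\ge|G|/2$ is at most $2^{-|G|/4}$.
\end{enumerate}
\end{claim}

\begin{proof}
Choose the injections independently and uniformly at random.

In (a), for fixed $S$, $Z$ and $i$, the inequality holds with probability at most $2^{|S|}z^{-|S|/2}\le z^{-\ell/3}$. There are at most $z^{3z}$ pairs $(S,Z)$. So (a) fails with probability at most
\[
z^{3z}\big(2^\ell z^{-\ell/3}\big)^R\le z^{3z-\ell R/4}=z^{-z}.
\]

In (b), put $g=|G|$. If $g>2\ell$, no index satisfies the inequality. Otherwise, each index satisfies it with probability at most $2^g(\ell/z^2)^{g/2}\le\frac16\,2^{-g/4}$. By Lemma~\ref{lem:chernoff}, the number of such indices reaches $2^{\ell-g/4}$ with probability at most $2^{-2^{\ell/2}}$. There are only $2^N$ sets $G$, and $N$ is polynomial in $\ell$. So both properties hold with positive probability.
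\end{proof}

We first bound $q$. Choose an index $i$ uniformly at random. Form $I$ by taking one element from each pair $\{y,f_i(y)\}$ with $y\in Y$, uniformly and independently, together with all elements of $Y'\setminus f_i(Y_0\cup Y)$. This set fails task $i$, so it is independent. Given $i$, it misses a set $G$ with probability at most $2^{-|G\setminus L_i|}$. By Claim~\ref{cl:injections}(b),
\[
\Pr[I\cap G=\emptyset]\le2^{-|G|/4}+2^{-|G|/2}\le2\cdot2^{-|G|/4}.
\]
Observation~\ref{obs:hit} now gives $q\ge1-2^{-1/4}>1/7$.

It remains to show that Maker wins the $(1:b)$ game. Her strategy has two stages.

\medskip\noindent
{\bf Stage I:} Call an index $i$ \emph{urgent} if Maker owns no element of $L_i$ and Breaker owns at least $\ell/2$ of them. If some index is urgent, Maker chooses one such index $i$ and claims a free element of $L_i$. Otherwise she claims a free element of $Y$. The stage ends as soon as she owns a set $S\subseteq Y$ of size $r$.

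\medskip\noindent
{\bf Stage II:} Call $i$ \emph{exceptional} if, at the end of Stage I, at least half of $f_i(S)$ has been claimed. For each $i$ that is not exceptional, let $G_i$ be the set of free elements of $f_i(S)$. For each exceptional $i$ such that Maker owns no element of $L_i$, let $G_i$ be the set of free elements of $L_i$. Maker claims an element of every $G_i$, using Lemma~\ref{lem:beck} on the board of free elements.

\medskip
If Maker can follow this strategy, she completes every task. We check that she can.

During the first $r+R$ rounds, the players claim at most $(b+1)(r+R)<z$ elements. In particular $Y$ is not exhausted. By Claim~\ref{cl:injections}(a), applied to $Y_0$ and $B\cap Y'$, fewer than $R$ indices become urgent in these rounds. Maker deals with one urgent index per round whenever there is one, so no index stays urgent for more than $R$ rounds. While $i$ is urgent, Breaker therefore owns at most $\ell/2+b(R+1)<\ell$ elements of $L_i$, and $L_i$ has a free element. Hence Maker completes Stage I within $r+R$ rounds.

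No index is urgent at the end of Stage I, because Maker's last move was in $Y$. So $|G_i|>\ell/2$ for every exceptional $i$ for which $G_i$ is defined. For all other defined sets, $|G_i|>r/2$. By Claim~\ref{cl:injections}(a), applied to $S$ and the set of claimed elements of $Y'$, fewer than $R$ indices are exceptional. Consequently
\[
\sum_i2^{-|G_i|/b}\le2^\ell\,2^{-r/(2b)}+R\,2^{-\ell/(2b)}=2^{-\ell}+128b^2\,2^{-b^3/2}<\frac12 ,
\]
and Lemma~\ref{lem:beck} shows that Maker can complete Stage II. Thus $\beta>b\ge N^{1/13}$, which completes the proof of Theorem~\ref{thm:examples}.

\section{Concluding remarks and open problems}

\begin{enumerate}[$(1)$]
\item For fixed $k\ge2$, the largest possible value of $\beta q$ lies between $\Omega(\ln N)$ and $O(\ln^4N)$. It would be interesting to know whether $\beta q=O_k(\ln N)$, in line with the Park--Pham theorem. Our method loses logarithmic factors, so it says nothing about leading constants, such as those conjectured to exist in \cite{BL}.

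\item Theorem~\ref{thm:main} gives no useful upper bound for a game such as Hamiltonicity, whose rank is a power of $N$. By Theorem~\ref{thm:examples}, no bound of the form $\beta q\le(\ln N)^{O(1)}$ holds for all games. One can still ask whether it holds whenever the board is $E(K_n)$ and the winning sets are the copies of a single graph, which may be spanning.

\item The rank enters the proof of Lemma~\ref{lem:key} only through the bound $1/k$ on the loads. Replacing $1/k$ by $\varepsilon$ gives a statement about every game. With bias $C\ln^4N/(\varepsilon q)$, Breaker can ensure that Maker's final set has a random independent subset containing each of her elements with probability at least $1-\varepsilon$.

\item The strategies constructed here need not be efficient. For fixed $k$, can the critical bias of a game of rank $k$ be approximated within a polylogarithmic factor in polynomial time? By Theorem~\ref{thm:main}, this is equivalent to the same question for $q$, whose definition involves no game.
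\end{enumerate}

\begin{thebibliography}{99}

\bibitem{BMS} J. Balogh, R. Morris and W. Samotij, Independent sets in hypergraphs, J. Amer. Math. Soc. 28 (2015), 669--709.

\bibitem{Beck} J. Beck, Remarks on positional games. I, Acta Math. Acad. Sci. Hungar. 40 (1982), 65--71.

\bibitem{BL} M. Bednarska and T. \L uczak, Biased positional games for which random strategies are nearly optimal, Combinatorica 20 (2000), 477--488.

\bibitem{BS} J. L. Bentley and J. B. Saxe, Decomposable searching problems I: Static-to-dynamic transformation, J. Algorithms 1 (1980), 301--358.

\bibitem{CE} V. Chv\'atal and P. Erd\H{o}s, Biased positional games, Ann. Discrete Math. 2 (1978), 221--229.

\bibitem{CHMMS} D. Clemens, F. Hamann, M. Mikala\v{c}ki, Y. Mogge and M. Stojakovi\'c, Maker playing against an invisible Breaker, arXiv:2507.22519.

\bibitem{DS} P. F. Dietz and D. D. Sleator, Two algorithms for maintaining order in a list, Proc. 19th ACM Symposium on Theory of Computing (1987), 365--372.

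\bibitem{ES} P. Erd\H{o}s and J. L. Selfridge, On a combinatorial game, J. Combin. Theory Ser. A 14 (1973), 298--301.

\bibitem{FGKN} A. Ferber, R. Glebov, M. Krivelevich and A. Naor, Biased games on random boards, arXiv:1210.7618.

\bibitem{GS} H. Gebauer and T. Szab\'o, Asymptotic random graph intuition for the biased connectivity game, Random Structures Algorithms 35 (2009), 431--443.

\bibitem{GrS} J. Groschwitz and T. Szab\'o, Sharp thresholds for half-random games I, arXiv:1507.06688.

\bibitem{GHN} B. Gunby, X. He and B. Narayanan, Down-set thresholds, arXiv:2112.08525.

\bibitem{KK} J. Kahn and G. Kalai, Thresholds and expectation thresholds, Combin. Probab. Comput. 16 (2007), 495--502.

\bibitem{KW} D. J. Kleitman and K. J. Winston, On the number of graphs without 4-cycles, Discrete Math. 41 (1982), 167--172.

\bibitem{Kri} M. Krivelevich, The critical bias for the Hamiltonicity game is $(1+o(1))n/\ln n$, J. Amer. Math. Soc. 24 (2011), 125--131.

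\bibitem{KrKr} M. Krivelevich and G. Kronenberg, Random-player Maker-Breaker games, arXiv:1502.00445.

\bibitem{KRSS} C. Kusch, J. Ru\'e, C. Spiegel and T. Szab\'o, On the optimality of the uniform random strategy, arXiv:1711.07251.

\bibitem{LN} A. Liebenau and R. Nenadov, The threshold bias of the clique-factor game, arXiv:2002.02578.

\bibitem{LNR} S. L\"uderssen, F. Nie{\ss}en and S. Rathke, Maker Breaker games on a budget, arXiv:2609.38138.

\bibitem{Nen} R. Nenadov, Probabilistic and game thresholds, arXiv:2610.30730.

\bibitem{NSS} R. Nenadov, A. Steger and M. Stojakovi\'c, On the threshold for the Maker-Breaker $H$-game, Random Structures Algorithms 49 (2016), 558--578.

\bibitem{PP} J. Park and H. T. Pham, A proof of the Kahn--Kalai conjecture, J. Amer. Math. Soc. 37 (2024), 235--243.

\bibitem{ST} D. Saxton and A. Thomason, Hypergraph containers, Invent. Math. 201 (2015), 925--992.

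\bibitem{SS} M. Stojakovi\'c and T. Szab\'o, Positional games on random graphs, Random Structures Algorithms 26 (2005), 204--223.

\end{thebibliography}

\end{document}
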